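\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{cnstr}[dfn]{Construction}
\newtheorem{exm}[dfn]{Example}
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\tqed}{\hfill$\triangleleft$}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kinv}{\mathrm{K}^{\mathrm{inv}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

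\title{A short proof of nilinvariance for \texorpdfstring{$c$}{c}-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levy and Sosnilo proved that truncating invariants invert nilpotent extensions of $c$-categories, and that every $c$-category has a finite resolution by perfect modules over connective ring spectra. We give a short proof of both theorems. We carry out the inductive step with ring spectra, where it reduces to elementary facts about bounded below localizations of connective rings. The proof uses no heart structures, exact categories or categories of $\kappa$-compact objects.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A map of connective ring spectra is a \emph{nilpotent extension} if on $\pi_0$ it is a surjection with nilpotent kernel. The Dundas--Goodwillie--McCarthy theorem \cite{DGM} says that $\Kinv=\fib(\mathrm{K}\to\mathrm{TC})$ inverts such maps. Localizing invariants with this property are called \emph{truncating}. For rings that are only bounded below, the theorem fails \cite[Theorem~7.11]{LS}.

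Levy and Sosnilo \cite{LS} found a class of nonconnective categories for which it does hold. A \emph{$c$-category} is a stable category $\cC$ with a suitable weight structure on $\Ind(\cC)$, and its distance from the connective case is measured by an integer called the \emph{width} (Definition~\ref{dfn:c}). Perfect complexes on many algebraic stacks are examples. Writing $\Ind(\cC)^{\mathrm b}$ for the weight bounded objects, their main theorem is the following.

\begin{thm}[{\cite[Theorem~0.1]{LS}; Corollary~\ref{cor:main}}]\label{thm:intro}
Let $f\colon\cC\to\cD$ be a morphism of $c$-categories, and assume that $\Ind(\cC)^{\mathrm b}\to\Ind(\cD)^{\mathrm b}$ is a nilpotent extension. Then $E(f)$ is an equivalence for every truncating invariant $E$.
\end{thm}

We give a short proof of this theorem, and of the connectivity estimate that accompanies it in \cite[Theorem~5.5]{LS}. Call a ring map $R\to A$ a \emph{localization} if $M\otimes_RA\simeq M$ for all $A$-modules $M$. The proof rests on two statements, which go in opposite directions.
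\begin{enumerate}
\item A $c$-category of width $\le n$, with $n\ge1$, is the kernel of $\Perf(R)\to\Perf(A)$ for a localization with $R$ connective and $A$ $(1-n)$-connective.
\item If $R\to A$ is a localization with $R$ connective and $A$ $(-d)$-connective, then $\Perf(A)$ is a $c$-category of width $\le d$.
\end{enumerate}
Applying one and then the other lowers the width by one. The same argument gives the resolution theorem.

\begin{thm}[{\cite[Theorem~0.2]{LS}; Corollary~\ref{cor:resolution}}]\label{thm:introres}
Let $n\ge1$ and let $\kappa$ be an uncountable regular cardinal. Every $\kappa$-small $c$-category $\cC$ of width $\le n$ fits, naturally in $\cC$, into an exact complex
\[
0\to\cC\to\Perf(R_0)\to\dots\to\Perf(R_n)\to0
\]
in which all the rings $R_i$ are connective, and $E(R_i)=0$ for $i<n$ and every localizing invariant $E$.
\end{thm}

The plan of lowering the width by passing to a quotient is due to Levy and Sosnilo. What we simplify is the inductive step, which is the bulk of their proof. They work with $\Ind(\cC)^{\kappa,\mathrm b}/\cC$. To see that it is a $c$-category, they give it a heart structure and then compare heart structures with $c$-structures. That comparison uses left special subcategories and the results of Saunier and Winges on exact categories \cite[Section~2 and Example~3.5]{LS}. We replace all of this by statement (2), whose proof is that every connective $A$-module is induced from a connective $R$-module, namely itself.

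They then follow a morphism through a weight structure on $\Ind(\Ind(\cC)^{\kappa,\mathrm b})$, with separate arguments for $0$-affineness, connectivity and nilpotence \cite[Section~4.1 and 4.18--4.22]{LS}. For us a morphism becomes a square of rings, and Proposition~\ref{prop:square} treats all three properties: $0$-affineness is automatic, connectivity is read off from a tensor product, and nilpotence follows from one Postnikov truncation. The results of \cite[Appendix~B]{LS} are not needed either.

Several other ideas are borrowed. Levy used the thick subcategory generated by one large module, and a colimit formula for its endomorphisms in the quotient, in his treatment of $(-1)$-connective rings \cite[proof of Theorem~C]{Levy}. The use of such a formula for base change comes from \cite[Lemma~3.13]{LS}. Localizations of endomorphism rings of large generators are familiar in tilting and silting theory \cite{Yang,ZW}. Our nilpotence argument is an instance of the ghost lemma; see \cite{Christensen}. For bounded weighted categories, Theorem~\ref{thm:intro} is due to Elmanto and Sosnilo \cite{ES}. We use the definitions of \cite{LS}, but none of its results.

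Section~\ref{sec:c} recalls these definitions. Sections~\ref{sec:loc} and~\ref{sec:res} prove statements (2) and (1), together with their versions for morphisms. Section~\ref{sec:inv} deduces the two theorems.

\subsection*{Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories, rings are $\mathbb{E}_1$-ring spectra, and modules are right modules. We write $\map$ for mapping spectra. A map is $k$-connective if its fiber is.
\item An exact functor $f\colon\cC\to\cD$ extends to $f_!\colon\Ind(\cC)\to\Ind(\cD)$, with right adjoint $f^*$. We write $\langle P\rangle$ for the thick subcategory generated by an object $P$.
\item A \emph{localization sequence} consists of a full stable subcategory of a small stable category, followed by the Verdier quotient up to idempotent completion. A complex of stable categories is \emph{exact} if it is spliced together from localization sequences.
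\item A \emph{localizing invariant} $E$ takes values in a stable category and sends localization sequences to fiber sequences. It need not preserve filtered colimits. We put $E(R)=E(\Perf(R))$. By \cite[Corollary~3.5]{LT}, $E$ is truncating if and only if it inverts $R\to\pi_0R$ for every connective $R$.
\end{enumerate}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] For an object $P$ of an idempotent complete stable category, $\map(P,-)$ is an equivalence $\langle P\rangle\simeq\Perf(\End(P))$. Under these equivalences, an exact functor $g$ becomes extension of scalars along $\End(P)\to\End(gP)$. This is the Morita theory of Schwede and Shipley; see \cite[Section~7.1.2]{HA}.
\item[(F2)] Let $\cC\subset\Perf(R)$ be thick, and let $A$ be the endomorphism ring of $R$ in $\Perf(R)/\cC$. Then $\cC\to\Perf(R)\to\Perf(A)$ is a localization sequence. Restriction of scalars identifies $\Mod(A)$ with the full subcategory of $R$-modules $M$ such that $\map_R(c,M)=0$ for all $c\in\cC$. See \cite[Theorem~2.1]{Neeman} and \cite[Theorem~I.3.3 and Proposition~I.3.5]{NS}.
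\item[(F3)] A compact object that lies in the localizing subcategory generated by a set of compact objects lies in the thick subcategory they generate \cite[Lemma~2.2]{Neeman}.
\end{enumerate}

\section{\texorpdfstring{$c$}{c}-structures}\label{sec:c}

\subsection{Basics on \texorpdfstring{$c$}{c}-categories}

Let $\cC$ be a small idempotent complete stable category. Let $\cC_{\le0}\subset\cC$ be a generating subcategory closed under finite limits, extensions and retracts. Put
\begin{align*}
\Ind(\cC)_{w\ge0}&=\{x:\map(c,x)\text{ is connective for all }c\in\cC_{\le0}\},\\
\Ind(\cC)_{w\le0}&=\{y:\map(y,x)\text{ is connective for all }x\in\Ind(\cC)_{w\ge0}\}.
\end{align*}
We denote the $a$-fold suspensions of these classes by the subscripts $w\ge a$ and $w\le a$. They are closed under extensions, retracts and arbitrary sums. They form a weight structure \cite[Theorem~5]{Pauksztello}: for each $a$, every object $x$ sits in a cofiber sequence
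\begin{equation}\label{eq:decomposition}
y\to x\to z,\qquad y\in\Ind(\cC)_{w\le a},\quad z\in\Ind(\cC)_{w\ge a+1}.
\end{equation}
An object has \emph{weights in $[a,b]$} if it lies in $\Ind(\cC)_{w\ge a}\cap\Ind(\cC)_{w\le b}$. It is \emph{bounded} if this holds for some $a\le b$. The bounded objects form a thick subcategory $\Ind(\cC)^{\mathrm b}$. The \emph{heart} consists of the objects with weights in $[0,0]$. Their endomorphism rings are connective.

\begin{dfn}[{\cite[Definitions~3.1, 3.4 and~4.1]{LS}}]\label{dfn:c}
The pair $(\cC,\cC_{\le0})$ is a \textbf{pre-$c$-category} if $\cC\subset\Ind(\cC)^{\mathrm b}$. It is a \textbf{$c$-category of width $\le n$} if, in addition, every object of $\Ind(\cC)_{w\ge0}$ is the colimit of a filtered diagram $(x_\alpha)$ in $\cC$ with the following property: for every $\alpha$, some transition map $x_\alpha\to x_\beta$ factors through an object of $\Ind(\cC)_{w\ge-n}$.

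A \textbf{morphism} is an exact functor $f\colon\cC\to\cD$ such that $f_!$ preserves the classes $w\ge0$ and $w\le0$. It is \textbf{$0$-affine} if $f(\cC)$ generates $\cD$ as a thick subcategory.
\end{dfn}

\begin{exm}\label{exm:ring}
Let $A$ be a bounded below ring, and let $\Perf(A)_{\le0}$ be the closure of $A$ under finite limits, extensions and retracts. Then $\Mod(A)_{w\ge0}$ consists of the modules whose underlying spectrum is connective. The module $A$ is bounded, so $\Perf(A)$ is a pre-$c$-category. We always give $\Perf(A)$ this structure. If $A$ is connective, the module $A$ lies in the heart.\tqed
\end{exm}

\begin{dfn}
A \textbf{large generator} of a pre-$c$-category $\cC$ is an object $P$ in the heart of $\Ind(\cC)$ such that $\cC\subset\langle P\rangle$ and $P\simeq P^{\oplus\NN}$.
\end{dfn}

\begin{lem}\label{lem:generator}
Every pre-$c$-category $\cC$ has a large generator $P$. If $f\colon\cC\to\cD$ is a $0$-affine morphism, then $f_!P$ is a large generator of $\cD$.
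\end{lem}
\begin{proof}
Suppose that $x$ has weights in $[a,b]$ with $a<b$. In \eqref{eq:decomposition}, closure under extensions shows that $y$ has weights in $[a,a]$ and $z$ has weights in $[a+1,b]$. By induction, every bounded object lies in the thick subcategory generated by finitely many objects of the heart. Choose such objects for each isomorphism class in $\cC$, and let $P$ be the sum of countably many copies of all of them. The second claim holds because $f(\cC)\subset\langle f_!P\rangle$ and $f_!$ preserves sums and the heart.
\end{proof}

\subsection{Nilpotent extensions}

We will use the hypotheses on a morphism only in the following form.

\begin{dfn}\label{dfn:heart}
Let $k\ge0$. A morphism $f\colon\cC\to\cD$ of pre-$c$-categories is \textbf{$k$-connective on the heart} (resp.\ \textbf{nilpotent on the heart}) if, for every $P$ in the heart of $\Ind(\cC)$, the ring map $\End(P)\to\End(f_!P)$ is $k$-connective (resp.\ a nilpotent extension).
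\end{dfn}

The theorems of \cite{LS} are stated under one of three hypotheses. Put $I=\fib(\id\to f^*f_!)$.
\begin{enumerate}
\item[(a)] \emph{$\Ind(\cC)^{\mathrm b}\to\Ind(\cD)^{\mathrm b}$ is a nilpotent extension} if the functor between the homotopy categories of the hearts is essentially surjective and full, and the maps it kills form a nilpotent ideal.
\item[(b)] \emph{$f$ is $k$-connective} if it is $0$-affine and $I$ sends $\Ind(\cC)_{w\ge0}$ into $\Ind(\cC)_{w\ge k}$.
\item[(c)] \emph{$f$ is a nilpotent extension} if it is $0$-connective and, for some $m$, the map $I^{\circ m}\to\id$ factors through a colimit preserving functor that sends $\Ind(\cC)_{w\ge0}$ into $\Ind(\cC)_{w\ge1}$.
\end{enumerate}
Conditions (b) and (c) spell out \cite[Definition~4.11]{LS}. For these two, the next lemma repeats the easy argument of \cite[Proposition~4.12]{LS}.

\begin{lem}\label{lem:hypotheses}
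Under \textup{(a)} or \textup{(c)}, $f$ is $0$-affine and nilpotent on the heart. Under \textup{(b)}, it is $0$-affine and $k$-connective on the heart.
\end{lem}
\begin{proof}
Under (a), only $0$-affineness needs proof. A large generator of $\cD$ is in the essential image of $f_!$. So $\cD$ lies in the localizing subcategory generated by $f(\cC)$, and (F3) applies.

The fiber of $\End(P)\to\End(f_!P)$ is $\map(P,IP)$, which settles (b). It also shows that an endomorphism of $P$ killed by $f_!$ lifts along $IP\to P$. By naturality, a composite of $m$ such endomorphisms lifts along $I^{\circ m}P\to P$. Under (c) this composite factors through an object of $\Ind(\cC)_{w\ge1}$, so it is zero.
\end{proof}

\section{Localizations of connective rings}\label{sec:loc}

\begin{dfn}
A ring map $R\to A$ is a \textbf{localization} (or homological epimorphism) if the counit $M\otimes_RA\to M$ is an equivalence for every $A$-module $M$.
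\end{dfn}

Equivalently, $\Mod(A)\to\Mod(R)$ is fully faithful, so that being an $A$-module is a property of an $R$-module. The maps $R\to A$ in (F2) are localizations.

\begin{prop}\label{prop:width}
Let $R\to A$ be a localization with $R$ connective and $A$ $(-d)$-connective, where $d\ge0$. Then $\Perf(A)$ is a $c$-category of width $\le d$.
\end{prop}
\begin{proof}
Let $M$ be a connective $A$-module. Connective $R$-modules are generated under colimits by $R$. So, as an $R$-module, $M$ is a filtered colimit of connective perfect modules $M_\alpha$. Then
\[
M\simeq M\otimes_RA\simeq\colim_\alpha\,(M_\alpha\otimes_RA),
\]
and each $M_\alpha\otimes_RA$ is a perfect $(-d)$-connective $A$-module.
\end{proof}

\begin{prop}\label{prop:square}
Let $R\to A$ be as in Proposition~\ref{prop:width}. Consider a commutative square of rings
\[
\begin{tikzcd}
R\ar[r]\ar[d]&A\ar[d]\\
S\ar[r]&B
\end{tikzcd}
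\]
in which $S$ is connective and $A\otimes_RS\to B$ is an equivalence.
\begin{enumerate}
\item The functor $f'=-\otimes_AB\colon\Perf(A)\to\Perf(B)$ is a $0$-affine morphism of pre-$c$-categories.
\item If $R\to S$ is $k$-connective, then $f'$ is $k$-connective on the heart.
\item If $R\to S$ is a nilpotent extension, then $f'$ is nilpotent on the heart.
\end{enumerate}
\end{prop}
\begin{proof}
For an $A$-module $M$, the hypothesis gives a natural equivalence of $S$-modules
\begin{equation}\label{eq:basechange}
M\otimes_RS\simeq M\otimes_AB,
\end{equation}
compatible with the maps from $M$.

(1) By \eqref{eq:basechange}, the ring $B$ is $(-d)$-connective and $-\otimes_AB$ preserves connective modules. It preserves the class $w\le0$ because its right adjoint preserves connective modules. It sends $A$ to $B$, so it is $0$-affine.

(2) Let $P$ be in the heart of $\Mod(A)$, and put $X=\fib(P\to P\otimes_AB)$. The underlying spectrum of the $A$-module $X$ is $P\otimes_R\fib(R\to S)$, which is $k$-connective. Hence $\map_A(P,X)$ is $k$-connective. This is the fiber of $\End_A(P)\to\End_B(P\otimes_AB)$.

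(3) Keep the same $P$. By (2), $\pi_0\End_A(P)\to\pi_0\End_B(P\otimes_AB)$ is surjective. Let $\mathfrak b$ be its kernel. Let $\mathfrak a$ be the kernel of $\pi_0R\to\pi_0S$, and suppose that $\mathfrak a^m=0$. We show that $\mathfrak b^{m(d+1)}=0$.

For an $R$-module $Y$, the ring $\pi_0\End_A(P)$ acts on $[P,Y]=\pi_0\map_R(P,Y)$ by precomposition. If $Y$ is the restriction of an $S$-module, then $[P,Y]\cong\pi_0\map_S(P\otimes_AB,Y)$ by \eqref{eq:basechange}, so $\mathfrak b$ acts by zero.

Now form the Postnikov truncation $\tau_{\le d}P$ in $R$-modules. It has a finite filtration with the $m(d+1)$ graded pieces
\[
\Sigma^i\bigl((\pi_iP)\mathfrak a^j/(\pi_iP)\mathfrak a^{j+1}\bigr),\qquad 0\le i\le d,\quad 0\le j<m.
\]
These are shifts of discrete $\pi_0S$-modules, so they are restrictions of $S$-modules. By the long exact sequences of the filtration, $\mathfrak b^{m(d+1)}$ annihilates $[P,\tau_{\le d}P]$. In particular it annihilates the truncation map. So every $g\in\mathfrak b^{m(d+1)}$ factors $R$-linearly through $\tau_{\ge d+1}P$. Applying $-\otimes_RA$ and using the counit equivalence, we factor $g$ $A$-linearly as
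\[
P\to(\tau_{\ge d+1}P)\otimes_RA\to P.
\]
The middle term is $1$-connective and $P$ lies in $\Mod(A)_{w\le0}$. Hence $g=0$.
\end{proof}

\section{Resolving \texorpdfstring{$c$}{c}-categories by rings}\label{sec:res}

\begin{cnstr}\label{cnstr:step}
Let $P$ be a large generator of a pre-$c$-category $\cC$. Let $R=\End(P)$, which is connective, and let $A$ be the endomorphism ring of $P$ in $\langle P\rangle/\cC$. By (F1), the functor $h_P=\map(P,-)$ identifies $\langle P\rangle$ with $\Perf(R)$. By (F2), $R\to A$ is a localization, and we have a localization sequence
\[
\cC\xrightarrow{h_P}\Perf(R)\to\Perf(A).
\]
The exact functor $\Phi=(-)^{\oplus\NN}$ preserves $\langle P\rangle$, and $\Phi\simeq\id\oplus\Phi$. For a localizing invariant $E$ this gives $E(\Phi)=\id+E(\Phi)$. Therefore $E(R)=0$, and the boundary map $E(A)\to\Sigma E(\cC)$ is an equivalence.
\end{cnstr}

\begin{lem}\label{lem:formula}
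Suppose that $y\in\langle P\rangle$ is the colimit in $\Ind(\cC)$ of a filtered diagram $(y_\alpha)$ in $\cC$. Then there is a cofiber sequence of $R$-modules
\[
\colim_\alpha h_P(y_\alpha)\to h_P(y)\to h_P(y)\otimes_RA.
\]
\end{lem}
\begin{proof}
Let $X$ be the cofiber of the first map. For $c\in\cC$ the module $h_P(c)$ is compact. So $\map_R(h_P(c),-)$ sends the first map to the equivalence $\colim_\alpha\map(c,y_\alpha)\to\map(c,y)$. By (F2), $X$ is an $A$-module. Since $-\otimes_RA$ kills every $h_P(y_\alpha)$, we get $h_P(y)\otimes_RA\simeq X\otimes_RA\simeq X$.
\end{proof}

\begin{prop}\label{prop:connectivity}
If $\cC$ has width $\le n$, with $n\ge1$, then $A$ is $(1-n)$-connective.
\end{prop}
\begin{proof}
Write $P=\colim_\alpha x_\alpha$ as in Definition~\ref{dfn:c}. For $z\in\Ind(\cC)_{w\ge-n}$, the spectrum $\map(P,z)$ is $(-n)$-connective. So for $i<-n$, every element of $\pi_ih_P(x_\alpha)$ is killed by some transition map. Thus $\colim_\alpha h_P(x_\alpha)$ is $(-n)$-connective. By Lemma~\ref{lem:formula}, it is the fiber of $R\to A$.
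\end{proof}

Now let $f\colon\cC\to\cD$ be a morphism of pre-$c$-categories, and let $Q$ be a large generator of $\cD$ that has $f_!P$ as a retract. Let $S\to B$ be the localization that Construction~\ref{cnstr:step} attaches to $Q$. The functor $f_!\colon\langle P\rangle\to\langle Q\rangle$ gives a map of localization sequences
\begin{equation}\label{eq:ladder}
\begin{tikzcd}
\cC\ar[r,"h_P"]\ar[d,"f"]&\Perf(R)\ar[r]\ar[d,"\bar f"]&\Perf(A)\ar[d,"f'"]\\
\cD\ar[r,"h_Q"]&\Perf(S)\ar[r]&\Perf(B).
\end{tikzcd}
\end{equation}
Theorem~\ref{thm:intro} needs only the case $Q=f_!P$. In that case the right square is induced by a square of rings, by (F1).

\begin{prop}\label{prop:basechange}
The $S$-module $\bar f_!(A)$ is a $B$-module. If $Q=f_!P$, then $A\otimes_RS\to B$ is an equivalence.
\end{prop}
\begin{proof}
Write $P$ as a filtered colimit of objects $x_\alpha\in\cC$. Applying $\bar f_!$ to the sequence of Lemma~\ref{lem:formula} for $y=P$ gives a cofiber sequence
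\[
\colim_\alpha h_Q(fx_\alpha)\to h_Q(f_!P)\to\bar f_!(A).
\]
Since $f_!P=\colim_\alpha fx_\alpha$, the same lemma for $\cD$ identifies $\bar f_!(A)$ with $h_Q(f_!P)\otimes_SB$.

If $Q=f_!P$, then $\bar f_!(A)=A\otimes_RS$. The map in the statement is the composite
\[
A\otimes_RS\to A\otimes_RS\otimes_SB\simeq A\otimes_RA\otimes_AB\to B.
\]
The first arrow is an equivalence because $A\otimes_RS$ is a $B$-module. The last is an equivalence because $R\to A$ is a localization.
\end{proof}

\section{Localizing invariants and resolutions}\label{sec:inv}

\subsection{Reduction to connective rings}

\begin{thm}\label{thm:reduction}
Let $f\colon\cC\to\cD$ be a $0$-affine morphism of pre-$c$-categories. Suppose that $\cC$ has width $\le n$, with $n\ge1$. Then there is a map $\varphi$ of connective rings such that, for every localizing invariant $E$, there is an equivalence of arrows
\[
\Sigma^nE(f)\simeq E(\varphi).
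\]
If $f$ is $k$-connective on the heart, then $\varphi$ is $k$-connective. If $f$ is nilpotent on the heart, then $\varphi$ is a nilpotent extension.
\end{thm}
\begin{proof}
Choose a large generator $P$ of $\cC$. By Lemma~\ref{lem:generator}, we may form \eqref{eq:ladder} with $Q=f_!P$. Since $E(R)=E(S)=0$, we have $\Sigma E(f)\simeq E(f')$.

By Propositions~\ref{prop:connectivity} and~\ref{prop:basechange}, the square of rings satisfies the hypotheses of Proposition~\ref{prop:square} with $d=n-1$. Its left side $R\to S$ is the map $\End(P)\to\End(f_!P)$. So $f'$ is a $0$-affine morphism of pre-$c$-categories, and it is $k$-connective or nilpotent on the heart whenever $f$ is.

If $n=1$, then $A$ and $B$ are connective, and we take $\varphi$ to be $A\to B$. It has the required properties because $A$ lies in the heart of $\Mod(A)$. If $n>1$, then $\Perf(A)$ has width $\le n-1$ by Proposition~\ref{prop:width}, and we conclude by induction applied to $f'$.
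\end{proof}

The following corollary contains Theorem~\ref{thm:intro} and both parts of \cite[Theorem~5.5]{LS}.

\begin{cor}\label{cor:main}
Let $f\colon\cC\to\cD$ be a morphism of $c$-categories of width $\le n$, let $E$ be a localizing invariant, and put $N=\max(n,1)$.
\begin{enumerate}
\item Suppose that $E$ is truncating. If either $f$ or $\Ind(\cC)^{\mathrm b}\to\Ind(\cD)^{\mathrm b}$ is a nilpotent extension, then $E(f)$ is an equivalence.
\item Let $k\ge0$. Suppose that the target of $E$ has a t-structure, and that $E$ sends $k$-connective maps of connective rings to $(k+1)$-connective maps. If $f$ is $k$-connective, then $E(f)$ is $(k+1-N)$-connective.
\end{enumerate}
\end{cor}
\begin{proof}
The category $\cC$ has width $\le N$. By Lemma~\ref{lem:hypotheses} and Theorem~\ref{thm:reduction}, we have $E(f)\simeq\Sigma^{-N}E(\varphi)$ for a map $\varphi$ of connective rings. It is a nilpotent extension in case (1), and it is $k$-connective in case (2).
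\end{proof}

\begin{rmk}
In \cite[Definition~5.4]{LS}, $E$ is called \emph{connected} if the hypothesis on $E$ in (2) holds for every $k\ge1$. The estimate of \cite[Theorem~5.5(1)]{LS} has to be read in that range. Indeed, every shift of $\Kinv$ is connected, while $\mathbb{F}_p\to0$ is $0$-connective and $\Kinv(\mathbb{F}_p)\ne0$.\tqed
\end{rmk}

\subsection{Natural resolutions}

For a single $c$-category, iterating Construction~\ref{cnstr:step} already gives a resolution. To make it natural we choose the large generators compatibly. The $\kappa$-small $c$-categories of width $\le n$ form an essentially small category, so the next statement implies Theorem~\ref{thm:introres}.

\begin{cor}\label{cor:resolution}
Let $n\ge1$, and let $i\mapsto\cC^i$ be a diagram of $c$-categories of width $\le n$, indexed by a small category $\cI$. There are exact complexes
\[
0\to\cC^i\to\cC^i_0\to\dots\to\cC^i_n\to0,
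\]
natural in $i$, in which each $\cC^i_r$ is equivalent to the category of perfect modules over a connective ring. For $r<n$, all localizing invariants vanish on $\cC^i_r$.
\end{cor}
\begin{proof}
Choose a large generator $G_i$ of each $\cC^i$. Let $\lambda$ be an infinite cardinal that bounds the number of arrows in the homotopy category of $\cI$, and put
\[
P_j=\bigoplus_{u\colon i\to j}(u_!G_i)^{\oplus\lambda},
\]
where $u$ runs over all such arrows with target $j$. Then $P_j$ is a large generator of $\cC^j$. For every $v\colon j\to l$, the object $v_!P_j$ is a retract of $P_l$, because $\lambda\cdot\lambda=\lambda$. So the full subcategories $\cC^j_0=\langle P_j\rangle$ form a subdiagram of $j\mapsto\Ind(\cC^j)$. Taking quotients gives localization sequences
\[
\cC^j\to\cC^j_0\to\Perf(A_j),
\]
natural in $j$. The rings $A_j$ are $(1-n)$-connective by Proposition~\ref{prop:connectivity}. The categories $\Perf(A_j)$ have width $\le n-1$ by Proposition~\ref{prop:width}.

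Each transition functor between the quotients is of the form $f'$ in \eqref{eq:ladder}. We check that it is a morphism. As $f'(A)$ is a retract of $B$, the right adjoint of $f'_!$ preserves connective modules, so $f'_!$ preserves the class $w\le0$. Every $A$-module $M$ is built from $A$ by colimits and shifts, so $\bar f_!(M)$ is a $B$-module by Proposition~\ref{prop:basechange}. Therefore
\[
f'_!(M)\simeq f'_!(M\otimes_RA)\simeq\bar f_!(M)\otimes_SB\simeq\bar f_!(M).
\]
Since $R$ is connective and $\bar f(R)$ is a retract of $S$, the last module is connective whenever $M$ is.

We can thus repeat the construction with the diagram $j\mapsto\Perf(A_j)$. After $n$ steps the quotient rings are connective. Splicing the $n$ localization sequences gives the complex, and the vanishing was shown in Construction~\ref{cnstr:step}.
\end{proof}

\end{document}
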